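\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}{Fact}

\def\gp{\mathfrak p}\def\gq{\mathfrak q}\def\gr{\mathfrak r}\def\gm{\mathfrak m}
\def\gS{\mathfrak S}\def\gM{\mathfrak M}
\def\O{\mathcal O}\def\C{\mathcal C}\def\D{\mathcal D}\def\G{\mathcal G}
\def\K{\mathcal K}\def\L{\mathcal L}\def\M{\mathcal M}\def\N{\mathcal N}
\def\A{\mathbb A}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\F{\mathbb F}
\def\X{\mathbb X}\def\Y{\mathbb Y}
\def\Dbar{\overline{\mathcal D}}\def\Nbar{\overline{\mathcal N}}
\def\Gbar{\overline\Gamma}\def\Lhat{\widehat\Lambda}
\def\sy{\operatorname{sym}}\def\End{\operatorname{End}}\def\Aut{\operatorname{Aut}}
\def\GL{\operatorname{GL}}\def\SL{\operatorname{SL}}\def\U{\operatorname{U}}
\def\Hom{\operatorname{Hom}}\def\Lie{\operatorname{Lie}}\def\RZ{\operatorname{RZ}}
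\def\Spec{\operatorname{Spec}}\def\Spf{\operatorname{Spf}}\def\tr{\operatorname{tr}}
\def\Card{\operatorname{Card}}\def\diag{\operatorname{diag}}

\title[Given monodromy by counting sections]{Abelian varieties with given monodromy by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of B\"ultel's theorem, which realizes semisimple groups and their representations as the monodromy of abelian schemes over smooth projective curves over $\F_p^{ac}$. The family comes from the Zariski closure of translates of a formal surface, and its monodromy is found by counting sections of an ample line bundle. The argument needs weaker hypotheses and determines the adelic monodromy group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The monodromy of a family of complex abelian varieties is constrained by Hodge theory. The neutral component of its Zariski closure is normal in the generic Hodge group, so only classical groups, in very few representations, can appear. B\"ultel \cite{Bu1} showed that in characteristic $p$ every Dynkin type and every highest weight occurs. The aim of this work is a simpler proof of his theorem.

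Let $L$ be a CM field of degree $2r$, with involution $*$ and real subfield $L^+$. Let $p$ be a prime which is unramified in $L$, inert in $L^+$, and split as $\gq\gq^*$ in $L$. Put $k=\F_p^{ac}$. Fix an embedding $\Q_p^{ac}\subset\mathbb C$ and an element $v\in L^\times$ with $v^*=-v$. Let $a$ be the number of $\Q_p$-linear embeddings $\iota:L_\gq\to\Q_p^{ac}$ with $\Im\iota(v)>0$.

Let $G^+$ be a semisimple (in particular connected) $L^+$-group, and put $G=G^+\times_{L^+}L$. A unitary representation of $G^+$ consists of a non-degenerate Hermitian $L$-space $(B,(.,..))$ and a homomorphism $\rho^+:G^+\to\U(B/L)$. It induces $\rho:G\to\GL(B/L)$, and it is called positive definite if the form is so at all real places of $L^+$.

\begin{defn}[{\cite[Definition 1.1]{Bu1}}]
A positive definite representation $B$ is $v$-$\gq$-flexible if:
\begin{itemize}
\item[(X.1)] $a\dim_LB<r$.
\item[(X.2)] Some $u\in G(L_\gq)$ with $(\rho(u)-1)^{a+1}=0$ has non-trivial image in every $L^+$-simple factor of $G^+$.
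\end{itemize}
\end{defn}

Consider a polarized abelian scheme $(Y,\lambda)$ over a connected $k$-variety $S$, with an action of $L$ on which the Rosati involution is $*$. For a geometric point $\xi$ and a prime $\gr^+\nmid p$ of $L^+$, let $G_{\xi,\gr^+}$ be the smallest $L^+_{\gr^+}$-algebraic group containing the image of $\pi_1(S,\xi)$ in the automorphisms of the rational Tate module $V_{\gr^+}Y_\xi$. Let $\rho_{\xi,\gr^+}$ be its tautological representation.

\begin{thm}[{\cite[Theorem 1.2]{Bu1}}]
\label{main}
Let $B$ be a faithful unitary representation of $G^+$. Assume that $B$ is a unitary subrepresentation of a $v$-$\gq$-flexible representation $B'$ which also contains $\Lie G$ and the trivial representation. Then there is a polarized abelian scheme $(Y,\lambda)$ over a smooth projective curve $S/k$, with a Rosati invariant map $L\hookrightarrow\End^0(Y)$, such that for all $\gr^+\nmid p$ and all $\xi$ there is an isometry
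$$(G_{\xi,\gr^+},\rho_{\xi,\gr^+},\Psi_\lambda/v)\cong(G^+\times_{L^+}L^+_{\gr^+},\rho^+\times_{L^+}L^+_{\gr^+},(.,..)).$$
Here $\Psi_\lambda$ is a sesquilinear form whose trace is a multiple of the Weil pairing.
\end{thm}

We prove a more precise statement. Fix an $\O_L$-lattice $\Lambda\subset B$, and put $\Lhat=\prod_{\ell\ne p}\Z_\ell\otimes\Lambda$. Tate twists are trivialized by the reductions of the roots of unity $e^{2\pi i/n}$.

\begin{thm}
\label{adelic}
Assume $2a<r$. Let $B$ be a faithful positive definite representation of $G^+\neq1$ which satisfies (X.2). Then there are a Zariski dense subgroup $\Gamma\subset G^+(L^+)$ preserving $\Lhat$, and a polarized abelian scheme $(Y,\lambda)$ with Rosati invariant $\O_L$-action over a smooth projective connected curve $S/k$, with the following property. For every $\xi$ there is an $\O_L$-linear isomorphism
$$\prod_{\ell\ne p}T_\ell Y_\xi\cong\Lhat$$
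which carries the Weil pairing to a non-zero rational multiple of $\tr_{L/\Q}(v(.,..))$, and the image of $\pi_1(S,\xi)$ onto the closure $\Gbar$ of $\Gamma$ in $\Aut(\Lhat)$.
\end{thm}

Theorem \ref{main} follows at once. If $G^+=1$, take the constant family with fibre the abelian variety $Y_0$ of subsection \ref{base}. Otherwise $\dim_LB'>2$, so (X.1) gives $2a<r$, and $B$ inherits positivity and (X.2) from $B'$. By theorem \ref{adelic} the $\gr^+$-adic image of $\pi_1(S,\xi)$ lies between $\Gamma$ and $G^+(L^+_{\gr^+})$. Its Zariski closure is therefore $G^+\times_{L^+}L^+_{\gr^+}$.

\subsubsection*{Comments and Examples:}
In theorem \ref{adelic} the degree of $L$ need not grow with the dimension of $B$, and the adjoint representation plays no role. The prime $p=2$, excluded in \cite{Bu1}, is allowed. For example, let $G^+$ be the totally definite form of $G_2$ and $B$ its $7$-dimensional representation. A long root element satisfies $(\rho(u)-1)^2=0$, so one may take $a=1$ and $r=3$. This gives abelian $21$-folds with monodromy $G_2$, where the example in \cite{Bu1} has dimension $56$.

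\subsubsection*{The tools of our proof:}
We start from an abelian variety $Y_0/k$ on which $G^+(L^+)$ acts by quasi-isogenies. The group $G(L_\gq)$ acts on a Rapoport--Zink space $\gM$ of $Y_0[\gq^\infty]$, and $\gM$ maps to a projective moduli scheme $\M_n$ for each level $n$. The element $u$ gives a homomorphism from $\SL_2$ to $G\times_LL_\gq$, and with it a map to $\gM$ from a formal surface $\gS$. Let $Z_n\subset\M_n$ be the Zariski closure of the translates of $\gS$ under a suitable open subgroup of $G(L_\gq)$. It is irreducible, and it is stable under a Zariski dense group $\Gamma\subset G^+(L^+)$, which acts on level structures through a finite quotient $\Gamma_n$. Hence the monodromy contains $\Gamma$.

The main point is the opposite inclusion. The surface $\gS$ contains projective lines, each of which meets $p^r+1$ others and has self-intersection at least $-p^r$. So a non-zero section of a line bundle cannot vanish to high order at all the crossing points. The translates of the crossing points fall into $O(\Card\Gamma_n)$ classes at level $n$, and counting sections gives $\deg Z_n=O(\Card\Gamma_n)$. Thus $\Gbar$ has finite index in the monodromy group, and a finite cover removes the index for all $\ell$ at once.

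In \cite{Bu1} the upper bound comes from endomorphisms of exterior powers of abelian schemes. These are constructed in characteristic $0$, extended to characteristic $p$, and compared in several cohomology theories. We need none of this, and so no $p$-adic Hodge theory, local models or Dwork trivialization. Nor do we use the theorems of Tate and Zarhin, or any result on independence of $\ell$. Our main inputs are Dieudonn\'e theory, the existence of Rapoport--Zink spaces, semistable reduction, and the finiteness of class numbers.

\subsubsection*{Related results:}
No result of \cite{Bu1} is used, but we keep several of its ideas. These are the isoclinal base point, the passage from $u$ to $\SL_2$, the compactness criterion (which goes back to Morita), and the interpolation of lattices that turns a symmetric power into a Dieudonn\'e module. Proposition \ref{sym} carries out this interpolation over a surface; related morphisms of stacks of displays appear in \cite{Bu2}. Special cases of non-classical monodromy are treated by Katz \cite[Chapter 9]{Ka} and in \cite{Bu3}. We know of no other proof of the general theorem.

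Our projective lines are pencils in the manner of Moret-Bailly \cite{MB}. On quaternionic Shimura varieties their normal bundles were computed by Tian and Xiao \cite{TX}. The use of Hecke symmetries to bound monodromy from below follows Chai \cite{Ch}. Bounding a space of sections by jets at finitely many points is Siegel's method \cite{Si}. That positivity of a normal bundle bounds an index in a fundamental group is the theme of Nori's weak Lefschetz theorem \cite{No}; see \cite{NR} for a proof by counting sections, and also \cite{BC}. What we add is the application of this method to $p$-adic translates of $\gS$.

\section{$\sy$-Structures over a Formal Surface}

In this section we construct $\gS$, prove a zero estimate on it, and map it to other Rapoport--Zink spaces. We assume $r\ge2$. Put $q=p^r$, $E=L_\gq$ and $W=W(k)$, and let $\tau$ be the Frobenius of $W$. We identify the ring of integers $\O$ of $E$ with $W(\F_q)\subset W$.

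\subsection{Crystals and Moduli}
Formal schemes are locally formally of finite type over $k$, and $\phi$ is their absolute Frobenius. Crystals are finite and locally free. A Dieudonn\'e crystal is a crystal $\D$ with maps $F:\phi^*\D\to\D$ and $V:\D\to\phi^*\D$ such that $FV=p$ and $VF=p$. We use the covariant functor $\mathbb D$, which sends a $p$-divisible group $\G$ to the crystal attached in \cite{BBM} to the dual group $\G^t$.

An $\O$-action on a Dieudonn\'e crystal is a $\Z/r\Z$-grading $\D=\bigoplus\D_\sigma$ for which $F$ has degree one; the action on $\D_\sigma$ is through $\tau^\sigma$. Up to isogeny, $\D$ can be recovered functorially from the pair $(\D_0,F^r)$.

\begin{fact}[{\cite[Main Theorems 1 and 2]{dJ}}]
\label{dj}
Over a formally smooth formal scheme, $\mathbb D$ is an equivalence from $p$-divisible groups to Dieudonn\'e crystals. Over a $k$-scheme of finite type it is fully faithful up to isogeny.
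\end{fact}

A crystal on a formally smooth $\Spf A$ is a projective module, over a flat $p$-adically complete lift of $A$, with an integrable topologically quasi-nilpotent connection \cite[\S2]{dJ}. Inclusions, sums and preimages of crystals will refer to these modules. A projective submodule which is horizontal, and which becomes the whole module after inverting $p$, is again a crystal.

\begin{fact}[{\cite[3.3, 4.3]{BBM}, \cite[V.1.6]{Me}}]
\label{gm}
The vector bundle $\Dbar$ underlying $\D=\mathbb D(\G)$ has a subbundle $\omega$ dual to $\Lie\G^t$. The map $F:\phi^*\Dbar\to\Dbar$ has kernel $\phi^*\omega$, and $V$ identifies its cokernel with $\phi^*\omega$. Lifts of $\G$ to a square-zero thickening correspond functorially to lifts of $\omega$.
\end{fact}

Over a smooth base $\phi$ is faithfully flat, so that $F$ determines $\omega$.

\begin{fact}[{\cite[2.9, 2.16]{RZ}}]
\label{rz}
Let $\X/k$ be a $p$-divisible group with $\O$-action. Consider pairs $(\G,\varrho)$ over $k$-schemes $T$, where $\G$ is a $p$-divisible group with $\O$-action and $\varrho:\G\to\X_T$ is an $\O$-linear quasi-isogeny. They are classified by a separated formal scheme $\RZ(\X)$.
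\end{fact}

Quasi-isogenies are rigid, that is, they lift uniquely to nilpotent thickenings. So fact \ref{gm} shows that $\RZ(\X)$ is formally smooth, with tangent bundle
\begin{equation}
\label{tangent}
\bigoplus_\sigma\Hom(\omega_\sigma,\Dbar_\sigma/\omega_\sigma).
\end{equation}
The differential of a map from a smooth variety $T$ to $\RZ(\X)$ is the Kodaira--Spencer map $\omega\to(\Dbar/\omega)\otimes\Omega^1_T$ induced by the connection.

The $\O$-linear self-quasi-isogenies of $\X$ act by $g(\G,\varrho)=(\G,g\varrho)$. We note:
\begin{itemize}
\item[(O)] A point of $\RZ(\X)$ with values in a $k$-scheme of finite type has an open stabilizer.
\end{itemize}
Indeed, if $p^t\varrho$ and $p^t\varrho^{-1}$ are isogenies and $g\in1+p^{2t+1}\End_\O(\X)$, then $\varrho^{-1}g\varrho\in1+p\End_\O(\G)$ is an automorphism.

\subsection{Two Pencils}
Let $\X$ have the graded Dieudonn\'e module $N$ with $N_\sigma=W^2$, where $F:N_\sigma\to N_{\sigma+1}$ is
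$$\diag(1,p)\tau\ \text{ if }\sigma=0,\qquad\diag(p,1)\tau\ \text{ if }\sigma=1,\qquad\tau\ \text{ otherwise}.$$
Then $F^r=p\tau^r$. So the standard action of $H=\SL_2(E)$ on $N_0[\frac1p]$ makes $H$ act on $\RZ(\X)$. For $i\in\{0,1\}$ let $H_i\subset H$ be the stabilizer of $N_i$. Thus $H_0=\SL_2(\O)$ and $H_1=\diag(1,p)^{-1}H_0\diag(1,p)$. These two groups generate $H$ \cite[II.1.4]{Se}, and the image of $H_i$ in $\GL(N_i/pN_i)$ is $\SL_2(\F_q)$.

Let $x=(\X,\mathrm{id})$, and let $\gS$ be the connected component of $x$ in $\RZ(\X)$. On $\gS$ the bundles $\omega_0$ and $\omega_1$ have rank one and the other $\omega_\sigma$ vanish. By \eqref{tangent}, $\gS$ is formally smooth of dimension two.

\begin{lem}
\label{pencils}
There are closed subschemes $P_0,P_1\subset\gS$, isomorphic to $\mathbb P^1$, such that:
\begin{itemize}
\item[(i)] $P_0$ and $P_1$ pass through $x$ and are transversal there.
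\item[(ii)] $H_i$ preserves $P_i$, and the orbit $H_ix$ has $q+1$ points.
\item[(iii)] The normal bundle of $P_i$ has degree at least $-q$.
\end{itemize}
In particular $H$ preserves $\gS$.
\end{lem}
\begin{proof}
Fix $i$. Put $e=1$ if $i=0$, and $e=r-1$ if $i=1$. Then $i+e\equiv1-i\pmod r$, and
\begin{equation}
\label{twice}
F^{e+1}N_i=pN_{i+e+1}.
\end{equation}
Let $P=P_i$ be the variety of lines in $N_i/pN_i$, with tautological bundle $\O_P(-1)$, and regard $N$ as a constant crystal on $P$. For $t\geq1$ the subbundle $\phi^{t*}\O_P(-1)$ is horizontal, so its preimage $\K_t\subset\phi^{t*}N_i$ is a crystal. We have $\phi^*\K_t=\K_{t+1}$. Define
$$\N_{i+t}=p^{-1}F^t\K_t\quad(1\le t\le e),\qquad\N_\sigma=N_\sigma\quad\text{for all other }\sigma.$$
By construction and \eqref{twice}, $F$ maps $\phi^*\N_\sigma$ into $\N_{\sigma+1}$. The cokernel is a line bundle on $P$ if $\sigma\in\{0,1\}$, and is zero otherwise. So $\N$ is a graded Dieudonn\'e crystal isogenous to $N$, and fact \ref{dj} gives a morphism $P\to\RZ(\X)$.

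This morphism is $H_i$-equivariant. It is injective on points, because the lattice $\N_{i+1}$ determines the line. The kernel of $F$ on $N_i/pN_i$ is an $\F_q$-rational line, and it is sent to $x$. This proves (ii).

Computing the kernel of $F$ modulo $p$, with \eqref{twice} in degree $1-i$, we find
$$\omega_i=\O_P(-1),\qquad\omega_{1-i}=F^e(\phi^{e*}N_i)/p\N_{1-i}.$$
The Kodaira--Spencer map of the tautological bundle identifies the tangent bundle of $P$ with the $i$th summand of \eqref{tangent}. That of $\omega_{1-i}$ is zero, as $\omega_{1-i}$ is horizontal. Since $P$ is proper, $P\to\gS$ is thus a closed immersion, and (i) holds. The normal bundle is the other summand of \eqref{tangent}. Now
$$\omega_{1-i}\cong\phi^{e*}N_i/\K_e\cong\O_P(p^e),\qquad\Nbar_{1-i}/\omega_{1-i}\cong\K_e/p\phi^{e*}N_i\cong\O_P(-p^e).$$
So the normal bundle has degree $-2p^e\ge-2p^{r-1}\geq-q$.
\end{proof}

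\subsection{A Zero Estimate}

\begin{lem}
\label{zero}
Let $s$ be a section of a line bundle $\L$ on $\gS$, and let $c\ge0$ be an integer. Each of the following conditions implies $s=0$:
\begin{itemize}
\item[(i)] $s$ vanishes on the completion of $\gS$ at some closed point.
\item[(ii)] For all $h\in H$, the degrees of $\L$ on $hP_0$ and $hP_1$ are at most $c$, and $s$ vanishes at $hx$ to order at least $2c+1$.
\end{itemize}
\end{lem}
\begin{proof}
If $\Spf A$ is a connected affine open subset of $\gS$, then $A$ is a regular domain, so it embeds into its completion at each maximal ideal. As $\gS$ is connected, this settles (i).

Assume (ii) and $s\ne0$. By (i), $s$ has finite order along each of the divisors $hP_i$. Let $\mu$ be the least of these orders. After a translation by $H$ we may assume that it is attained on $P=P_i$. Then $s$ induces a non-zero section $\overline s$ of $\L(-\mu P)|_P$, a line bundle of degree at most $c+q\mu$.

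Consider one of the $q+1$ points $hx\in P$, where $h\in H_i$. Local equations $t_1$ of $P$ and $t_2$ of $hP_{1-i}$ form a regular system of parameters there. Write $s=t_1^\mu s'$. Then $s'$ has order at least $2c+1-\mu$, and it is divisible by $t_2^\mu$ by the minimality of $\mu$. So $\overline s$ vanishes at $hx$ to order at least
$$\nu=\max\{\mu,2c+1-\mu\}>c.$$
Counting the zeros of $\overline s$ gives $(q+1)\nu\le c+q\mu\le c+q\nu$. Hence $\nu\le c$, a contradiction.
\end{proof}

\subsection{Symmetric Powers}
Let $C$ be a finite-dimensional $E$-vector space. Let $\Y/k$ be a $p$-divisible group with $\O$-action, together with an identification
\begin{equation}
\label{isoclinal}
(\mathbb D(\Y)_0[\tfrac1p],F^r)=(C\otimes_EW[\tfrac1p],\,1\otimes p^a\tau^r).
\end{equation}
Then $\GL(C)$ acts on $\RZ(\Y)$.

\begin{prop}
\label{sym}
Assume $2a<r$. Let $H$ act on $C$ by a direct sum of representations $\sy^bE^2$ with $b\le a$. Then there is an $H$-equivariant morphism $j:\gS\to\RZ(\Y)$ along which $\omega_0=0$.
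\end{prop}
\begin{proof}
Let $\N$ be the crystal of the universal group on $\gS$, and consider
$$\N''=F^r(\phi^{r*}\N_0)\ \subset\ \N'=F^{r-1}(\phi^{(r-1)*}\N_1)\ \subset\ \N_0.$$
By fact \ref{gm} both quotients are line bundles on $\gS$. So locally $\N_0$ has a basis $z_1,z_2$ such that $z_1,pz_2$ is a basis of $\N'$. Fix $b\le a$. For $0\le t\le b$ the horizontal submodule
$$\sy^b\N'+p^t\sy^b\N_0$$
has the local basis $p^{\min\{i,t\}}z_1^{b-i}z_2^i$, where $0\le i\le b$. Hence it is a crystal.

Call an inclusion of crystals a step if its cokernel is killed by $p$. We have joined $\sy^b\N'$ to $\sy^b\N_0$ in $b$ steps. In the same way we join $\sy^b\N''$ to $\sy^b\N'$ in $b$ steps, and powers of $p$ join $p^{a-b}\sy^b\N''$ to $\sy^b\N''$ in $a-b$ steps. The total is $a+b<r$. By repeating the first term we obtain a chain of $r$ steps
$$p^{a-b}\sy^b\N''=\C^0=\C^1\subset\C^2\subset\dots\subset\C^r=\sy^b\N_0.$$
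The map $\Phi=p^{a-b}\sy^b(F^r)$ is an isomorphism $\phi^{r*}\C^r\to\C^0$.

Put $\D_\sigma=\phi^{\sigma*}\C^\sigma$ for $0\le\sigma<r$. Define $F:\phi^*\D_\sigma\to\D_{\sigma+1}$ as the pull-back under $\phi^{\sigma+1}$ of the inclusion $\C^\sigma\subset\C^{\sigma+1}$, followed by $\Phi$ if $\sigma=r-1$. Then $V=pF^{-1}$ is integral, so $\D$ is a graded Dieudonn\'e crystal. By fact \ref{dj} it comes from a $p$-divisible group $\G_b$ with $\O$-action over $\gS$. Since $\C^0=\C^1$, this group has $\omega_0=0$.

Up to isogeny, the pair $(\D_0,F^r)$ is $(\sy^b\N_0,\Phi)$. On a quasi-compact open subset of $\gS_{red}$, the universal quasi-isogeny identifies $(\N_0,F^r)$ up to isogeny with the constant pair $(W^2,p\tau^r)$. It therefore identifies $(\D_0,F^r)$ up to isogeny with $(\sy^bW^2,p^a\tau^r)$.

Now write $C=\bigoplus_i\sy^{b_i}E^2$ and put $\G=\prod_i\G_{b_i}$. By \eqref{isoclinal} and fact \ref{dj}, these identifications give a quasi-isogeny $\varrho$ from $\G$ to $\Y$ over $\gS_{red}$. By rigidity $(\G,\varrho)$ defines a morphism $j:\gS\to\RZ(\Y)$. The group $\G$ depends functorially on the universal group alone. Composing the universal quasi-isogeny with $h\in H$ composes $\varrho$ with $\bigoplus_i\sy^{b_i}(h)$. So $j$ is equivariant.
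\end{proof}

\section{Uniformization}

In this section $B$ is any faithful positive definite representation of $G^+$.

\subsection{The Base Point}
\label{base}
Let $X$ be the complex abelian variety with period lattice $\O_L$ and CM type $\{\iota\mid\Im\iota(v)<0\}$. Since $B$ is positive definite, a non-zero rational multiple of $\tr_{L/\Q}(v(.,..))$ is a Riemann form on $\Lambda\otimes_{\O_L}X$. Abelian varieties with complex multiplication are defined over $\Q_p^{ac}$ and have good reduction there. Let $(Y_0,\lambda_0)$ be the reduction to $k$ of this polarized abelian variety. Its prime-to-$p$ Tate module is $\Lhat$, and the Weil pairing is the Riemann form. The group $G^+(L^+)$ acts on $(Y_0,\lambda_0)$ by $L$-linear quasi-isogenies.

The reduction of $X[\gq^\infty]$ has height $r$ and dimension $r-a$. So the degree zero part of its Dieudonn\'e module has rank one, and $F^r$ has a cokernel of length $a$ on it. As $k$ is algebraically closed, this part is isomorphic to $(W,p^a\tau^r)$. Consequently $\Y=Y_0[\gq^\infty]$ satisfies \eqref{isoclinal} with $C=B\otimes_LE$. Let
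$$\gM\subset\RZ(\Y)$$
be the open and closed part on which $\omega_0=0$. The group $G(E)=G^+(\Q_p\otimes L^+)$ acts on it.

\subsection{Moduli Schemes}
Fix $n_0\ge3$ prime to $p$. The letter $n$ will always denote a multiple of $n_0$ which is prime to $p$. Let $\chi:\O_L\to k$ be the homomorphism $\alpha\mapsto\alpha^*\bmod\gq$. Let $\M_n/k$ classify quadruples $(Y,\lambda,\iota,\eta)$, where:
\begin{itemize}
\item[(a)] $Y$ is an abelian scheme of the same dimension as $Y_0$,
\item[(b)] $\lambda$ is a polarization whose degree is the prime-to-$p$ part of $\deg\lambda_0$,
\item[(c)] $\iota$ is an $\O_L$-action on which the Rosati involution is $*$, and the $\chi$-eigenspace of $\Lie Y$ is zero,
\item[(d)] $\eta:Y[n]\to\Lambda/n\Lambda$ is an isomorphism of group schemes.
\end{itemize}
Since $k\otimes\O_L$ is a product of copies of $k$, the condition on $\Lie Y$ is open and closed. So $\M_n$ is a quasi-projective scheme, finite over a Siegel moduli scheme; see \cite[Theorem 7.9]{GIT} and \cite[\S5]{Ko}. The map $\M_n\to\M_{n_0}$ is an \'etale torsor under the kernel of $\Aut(\Lambda/n\Lambda)\to\Aut(\Lambda/n_0\Lambda)$.

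\begin{lem}
The scheme $\M_n$ is projective.
\end{lem}
\begin{proof}
We check the valuative criterion for a discrete valuation ring over $k$. After a finite extension, $Y$ has a semiabelian model \cite[IX.3.6]{SGA}. The $\O_L$-action extends to it, and $\chi$ does not occur in its Lie algebra. Let $Q$ be the cocharacter group of the toric part of the special fibre. It is a projective $\O_L$-module, and $k\otimes Q$ is the Lie algebra of the torus. If $Q\neq0$, then $\chi$ occurs in $k\otimes Q$. So $Q=0$, the reduction is good, and $\lambda$ and $\eta$ extend.
\end{proof}

We recall the uniformization map of \cite[Chapter 6]{RZ} in this setting. Let $(\G,\varrho)\in\gM(T)$. The polarization $\lambda_0$ induces an isogeny $Y_0[\gq^{*\infty}]\to\Y^t$. So $\varrho$ and the inverse of its dual give a quasi-isogeny $\G\times\G^t\to Y_0[p^\infty]_T$. It comes from a unique abelian scheme $Y/T$ with $Y[p^\infty]=\G\times\G^t$ and a quasi-isogeny $Y\to Y_{0,T}$ which is an isomorphism away from $p$.

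Transport the $\O_L$-action, the polarization and the level structure from $Y_0$ to $Y$. On $\G\times\G^t$ the action is integral and the polarization is principal, so (b) holds. The $\chi$-eigenspace of $\Lie Y$ is dual to $\omega_0=0$, so (c) holds. We obtain compatible morphisms
$$\Theta_n:\gM\to\M_n.$$
Let $K^p\subset G^+(\A^{\infty,p}\otimes L^+)$ be the compact open group of elements which preserve $\Lhat$ and act trivially on $\Lhat/n_0\Lhat$. It acts on $\M_n$ over $\M_{n_0}$ by changing $\eta$. We need two properties:
\begin{itemize}
\item[(U.1)] $\Theta_n\circ\gamma=\gamma\circ\Theta_n$ for $\gamma\in G^+(L^+)\cap K^p$.
\item[(U.2)] $\Theta_n$ induces surjections on completed local rings at closed points.
\end{itemize}
For (U.1), note that $\gamma$ is unitary. Hence replacing $\varrho$ by $\gamma\varrho$ composes $Y\to Y_{0,T}$ with $\gamma$, and this changes only $\eta$. For (U.2) it suffices that $\Theta_n$ is injective on tangent vectors. If a deformation of $(Y,\iota)$ over $k[\epsilon]$ is constant, then so is $\G=Y[\gq^\infty]$, and so is $\varrho$ by rigidity.

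\section{Proof of Main Theorem}

We now assume the hypotheses of theorem \ref{adelic}. Since $u\ne1$, we have $a\ge1$ and $r\ge3$.

\subsection{Choice of $\sy$-Structure}
By the Jacobson--Morozov theorem there is a homomorphism $\pi:\SL_2\to G\times_LE$ which sends $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $u$. By (X.2), the representation $\rho\circ\pi$ on $C=B\otimes_LE$ is a sum of representations $\sy^bE^2$ with $b\le a$. Proposition \ref{sym} gives $j:\gS\to\gM$. For $g\in G(E)$ put
$$f_g=\Theta_n\circ g\circ j:\gS\to\M_n.$$
For $h\in H$ and $\gamma\in G^+(L^+)\cap K^p$ we have
\begin{equation}
\label{equiv}
f_g\circ h=f_{g\pi(h)},\qquad\gamma\circ f_g=f_{\gamma g}.
\end{equation}

\subsection{Choice of Group}
Let $(R,\gm)$ be the completed local ring of $\gM$ at $y=j(x)$. The kernel $\gp$ of $R\to\widehat\O_{\gS,x}$ is a prime ideal. By (O) there are compact open subgroups $U\subset G(E)$ which fix $y$. Such a group acts on $R$, and we put
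$$I_U=\bigcap_{w\in U}w\gp.$$
Since $R$ is noetherian, we may fix $U$ so that $I=I_U$ is maximal among these ideals. Then
\begin{equation}
\label{stable}
I_{U'}=I\quad\text{for every open subgroup }U'\subset U.
\end{equation}

\begin{lem}
\label{prime}
The ideal $I$ is prime.
\end{lem}
\begin{proof}
The group $U$ permutes the finitely many minimal primes over $I$. Let $\gp_0$ be one which is contained in $\gp$, and let $U'$ be its stabilizer. Having finite index, $U'$ contains all $t$th powers in $U$ for some $t\geq1$. Hence it is open in the $p$-adic Lie group $U$. Now $I\subset\gp_0\subset I_{U'}=I$.
\end{proof}

Let $\Delta\subset G(E)$ be the open subgroup generated by $U$ and $\pi(H)$, and put
$$\Gamma=G^+(L^+)\cap(\Delta\times K^p).$$
None of $I$, $U$, $\Delta$, $\Gamma$ depends on $n$. By (X.2), the image of $\pi(H)$ in each $L^+$-simple factor contains a non-trivial one-parameter unipotent group, so it is unbounded. Lemma \ref{dense} therefore shows that $\Gamma$ is Zariski dense in $G^+$, and that
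$$\kappa=\Card(\Gamma\backslash\Delta/U)<\infty.$$

\subsection{Choice of Variety}
Let $Z_n$ be the schematic image of the map $\Spec R/I\to\M_n$ induced by $\Theta_n$. By lemma \ref{prime} it is an integral projective variety, and it contains $\Theta_n(y)$. The maps $Z_n\to Z_{n_0}$ are finite and surjective.

If $s$ is a section of a line bundle on $\M_n$ and $g\in G(E)$, we write $s_g$ for the germ of $(\Theta_n\circ g)^*s$ at $y$. It lies in a free $R$-module of rank one.

\begin{lem}
\label{closure}
The section $s$ vanishes on $Z_n$ if and only if $f_g^*s=0$ for all $g\in\Delta$. Consequently $\Gamma$ preserves $Z_n$.
\end{lem}
\begin{proof}
Let $\Omega=\{g\in G(E)\mid f_g^*s=0\}$, and let $\Omega^\circ$ be its interior. By \eqref{equiv}, $\Omega$ is stable under right multiplication by $\pi(H)$, and hence so is $\Omega^\circ$.

By lemma \ref{zero}(i), $g\in\Omega$ if and only if $s_g\equiv0\pmod\gp$. Moreover $s_{gw}=w^*s_g$ for $w\in U$. So \eqref{stable} gives, for every open subgroup $U'\subset U$,
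$$gU'\subset\Omega\iff s_g\equiv0\pmod I.$$
The right hand side does not depend on $U'$. Thus $\Omega^\circ=\{g\mid gU\subset\Omega\}$, and this set is stable under right multiplication by $U$. It is therefore stable under $\Delta$. Finally, $s$ vanishes on $Z_n$ if and only if $s_1\equiv0\pmod I$. This means $1\in\Omega^\circ$, which is now equivalent to $\Delta\subset\Omega$.

For $\gamma\in\Gamma$, \eqref{equiv} shows that $\gamma^*s$ vanishes on $Z_n$ whenever $s$ does. As $\M_n$ is projective, $\gamma$ preserves $Z_n$.
\end{proof}

Let $\Pi_n$ be the stabilizer of $Z_n$ in the group of the torsor $\M_n\to\M_{n_0}$. Since $Z_n$ is an irreducible component of the preimage of $Z_{n_0}$, the extension $k(Z_n)/k(Z_{n_0})$ is Galois with group $\Pi_n$. By lemma \ref{closure}, $\Pi_n$ contains the image $\Gamma_n$ of $\Gamma$ in $\Aut(\Lambda/n\Lambda)$.

\begin{prop}
\label{index}
The index $[\Pi_n:\Gamma_n]$ is bounded independently of $n$.
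\end{prop}
\begin{proof}
Fix an ample line bundle $\L$ on $\M_{n_0}$. Its pull-back to $\M_n$ is ample, and we denote it by $\L$ too. The degree of $f_g^*\L$ on $P_i$ does not depend on $n$. As a function of $g\in\Delta$ it is left $\Gamma$-invariant by \eqref{equiv}, and it is locally constant by (O), applied to $j|_{P_i}$. Since $\Gamma\backslash\Delta$ is compact, it is bounded above by an integer $c\geq1$. By \eqref{equiv} the same bound holds on all the curves $hP_i$.

Let $\Gamma(n)$ be the kernel of $\Gamma\to\Gamma_n$, and let $\Sigma$ be a set of representatives of $\Gamma(n)\backslash\Delta/U$. Then $\Card\Sigma\le\kappa\Card\Gamma_n$. Suppose that $s\in H^0(\M_n,\L^m)$ satisfies
\begin{equation}
\label{jets}
s_g\equiv0\pmod{I+\gm^{2cm+1}}
\end{equation}
for all $g\in\Sigma$. The map $\Theta_n$ is $\Gamma(n)$-invariant and the ideal is $U$-stable, so \eqref{jets} holds for all $g\in\Delta$. As $I\subset\gp$, all the sections $f_g^*s$ with $g\in\Delta$ vanish at $x$ to order at least $2cm+1$. By \eqref{equiv} they do so at all points $hx$. Lemma \ref{zero}(ii), with $cm$ in place of $c$, shows that they are zero. By lemma \ref{closure}, $s$ vanishes on $Z_n$.

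For large $m$ every section of $\L^m$ on $Z_n$ extends to $\M_n$. Counting the linear conditions \eqref{jets}, we get
$$\dim_kH^0(Z_n,\L^m)\le\kappa\Card\Gamma_n\cdot\dim_kR/(I+\gm^{2cm+1}).$$
Let $d=\dim Z_{n_0}=\dim Z_n$. By (U.2), $R/I$ is a quotient of a completed local ring of $Z_{n_0}$, so its dimension is at most $d$. Hence the last factor is at most $c'm^d/d!$, with a constant $c'$ independent of $n$ and $m$. Letting $m$ tend to infinity gives $\deg_\L Z_n\le c'\kappa\Card\Gamma_n$. On the other hand
$$\deg_\L Z_n=\Card\Pi_n\cdot\deg_\L Z_{n_0}\ge\Card\Pi_n.$$
So the index is at most $c'\kappa$.
\end{proof}

\subsection{Choice of Curve}

\begin{proof}[Proof of theorem \ref{adelic}]
Let $(Y,\lambda,\iota)$ be the universal object on $Z_{n_0}$, and take a geometric generic point of the tower $(Z_n)$. The level structures identify the prime-to-$p$ Tate module of $Y$ at this point with $\Lhat$. The identification respects the $\O_L$-actions and the Weil pairings of $\lambda$ and $\lambda_0$. Indeed, modulo $n$ this is true at $\Theta_n(y)$, and $Z_n$ is connected.

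The absolute Galois group of $k(Z_{n_0})$ acts on $\Lhat$ with image $\Pi=\varprojlim\Pi_n$. By proposition \ref{index} the closed subgroup $\Gbar=\varprojlim\Gamma_n$ has finite index in $\Pi$. Let $Z$ be the normalization of $Z_{n_0}$ in the corresponding finite extension of $k(Z_{n_0})$, and pull $Y$ back to $Z$. Then $Z$ is a normal projective variety, and the image of $\pi_1(Z)$ is exactly $\Gbar$. Since $\Gamma$ is infinite, $\dim Z\ge1$.

Suppose $\dim Z\ge2$. A general hyperplane section $Z'$ is normal \cite{Sei}. Its preimage in a connected finite \'etale cover of $Z$ is an ample divisor on a normal projective variety of dimension at least two, and so it is connected \cite[III.7.9]{Ha}. Hence $Z'$ is connected and $\pi_1(Z')\to\pi_1(Z)$ is surjective. Repeating this, we reach a smooth projective connected curve $S$ with monodromy group $\Gbar$. Transport along a path gives the required isomorphism at every geometric point of $S$.
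\end{proof}

\appendix
\section{A Lemma for Finding Dense Subgroups}

\begin{lem}
\label{dense}
Let $\Delta\subset G(E)$ be an open subgroup with unbounded image in every $L^+$-simple factor of the adjoint group of $G^+$. Let $U\subset\Delta$ and $K^p\subset G^+(\A^{\infty,p}\otimes L^+)$ be compact open subgroups, and put $\Gamma=G^+(L^+)\cap(\Delta\times K^p)$. Then $\Gamma\backslash\Delta/U$ is finite, and $\Gamma$ is Zariski dense in $G^+$.
\end{lem}
\begin{proof}
The set $\Gamma\backslash\Delta/U$ injects into
$$G^+(L^+)\backslash G^+(\A^\infty\otimes L^+)/(U\times K^p),$$
which is finite by \cite[Theorem 5.1]{Bo1}.

The variety $G^+$ is unirational \cite[Theorem 18.2]{Bo2}. After translations we get a dominant rational map from an affine space over $L^+$ to $G^+$ which sends $0$ to $1$. The rational points $p$-adically close to $0$ are Zariski dense, and they are sent into $U$. So $G^+(L^+)\cap U$ is Zariski dense.

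Each element of this group conjugates $\Gamma$ to a commensurable subgroup. It therefore normalizes the neutral component $G_1$ of the Zariski closure of $\Gamma$. Hence $G_1$ is a normal $L^+$-subgroup of $G^+$. If $G_1\ne G^+$, then $\Gamma$ has finite image in some $L^+$-simple factor. Since $\Gamma\backslash\Delta/U$ is finite, the image of $\Delta$ in that factor is bounded, contrary to the assumption.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} P. Berthelot, L. Breen, W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem{Bo1} A. Borel, Some finiteness properties of adele groups over number fields, Publ. Math. IH\'ES 16 (1963).

\bibitem{Bo2} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{BC} J.-B. Bost, F. Charles, Quasi-projective and formal-analytic arithmetic surfaces, arXiv:2206.14242.

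\bibitem{Bu1} O. B\"ultel, Construction of abelian varieties with given monodromy, Geom. Funct. Anal. 15 (2005); arXiv:1305.1024. Our numbering refers to the arXiv version.

\bibitem{Bu2} O. B\"ultel, PEL moduli spaces without $\mathbb C$-valued points, arXiv:0808.4091.

\bibitem{Bu3} O. B\"ultel, Further counterexamples to Zarhin's conjecture about microweights, arXiv:2207.08706.

\bibitem{Ch} C.-L. Chai, Monodromy of Hecke-invariant subvarieties, Pure Appl. Math. Q. 1 (2005).

\bibitem{SGA} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 I), Lecture Notes in Math. 288, Springer, 1972.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{dJ} A. J. de Jong, Crystalline Dieudonn\'e module theory via formal and rigid geometry, Publ. Math. IH\'ES 82 (1995), 5--96.

\bibitem{Ka} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton, 1990.

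\bibitem{Ko} R. Kottwitz, Points on some Shimura varieties over finite fields, J. Amer. Math. Soc. 5 (1992).

\bibitem{Me} W. Messing, \emph{The crystals associated to Barsotti--Tate groups}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem{MB} L. Moret-Bailly, Familles de courbes et de vari\'et\'es ab\'eliennes sur $\mathbb P^1$, Ast\'erisque 86 (1981).

\bibitem{GIT} D. Mumford, J. Fogarty, F. Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem{NR} T. Napier, M. Ramachandran, The $L^2$ $\overline\partial$-method, weak Lefschetz theorems, and the topology of K\"ahler manifolds, J. Amer. Math. Soc. 11 (1998); arXiv:alg-geom/9712030.

\bibitem{No} M. Nori, Zariski's conjecture and related problems, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\bibitem{RZ} M. Rapoport, Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, Princeton, 1996.

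\bibitem{Sei} A. Seidenberg, The hyperplane sections of normal varieties, Trans. Amer. Math. Soc. 69 (1950).

\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Si} C. L. Siegel, Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten, Nachr. Akad. Wiss. G\"ottingen (1955).

\bibitem{TX} Y. Tian, L. Xiao, On Goren--Oort stratification for quaternionic Shimura varieties, Compos. Math. 152 (2016); arXiv:1308.0790.

\end{thebibliography}

\end{document}
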